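\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{convention}{Convention}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gf}{\g_{\mathrm{fin}}}
\newcommand{\ko}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hv}{\mathsf{1}}
\newcommand{\Cg}{\mathscr{C}_\g}
\newcommand{\CO}{\mathscr{C}^0_\g}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\CD}{\mathscr{C}_\dd}
\newcommand{\FD}{\mathcal{F}_\dd}
\newcommand{\cm}{\mathsf{C}}
\newcommand{\D}{\mathscr{D}}
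\newcommand{\de}{\mathfrak{d}}
\newcommand{\Rt}{\mathsf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nab}{\mathbin{\nabla}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hep}{\widehat{\varepsilon}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ttE}{\widetilde{\mathcal{E}}}
\newcommand{\ttF}{\widetilde{\mathcal{F}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\bni}{\begin{enumerate}[label=\rm(\roman*)]}
\newcommand{\ee}{\end{enumerate}}

\title[Categorical crystals without PBW theory]
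{Categorical crystals for quantum affine algebras without PBW theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extended crystal, Hernandez--Leclerc category, quantum affine algebra, R-matrix}
\subjclass[2020]{17B37, 05E10, 18M05}

\begin{document}

\begin{abstract}
Kashiwara and Park showed that, for a complete duality datum of a quantum
affine algebra of arbitrary type, the simple modules of the
Hernandez--Leclerc category form the extended crystal $\hB_{\gf}(\infty)$.
We give a short proof of this theorem. It uses no cuspidal modules, reduced
expressions or normal sequences. The crystal operators are identified by a
single chain of surjections, and the injectivity of the parametrization is
deduced afterwards.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U_q'(\g)$ be a quantum affine algebra of arbitrary type. Its
finite-dimensional integrable modules form a rigid monoidal category $\Cg$.
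The study of simple modules in $\Cg$ reduces to the \emph{Hernandez--Leclerc
category} $\CO$ (\cite{HL10}). A basic operation on simple modules is to
take the head $L\nab M$ of $L\otimes M$, where $L$ is real. Kang, Kashiwara,
Kim and Oh \cite{KKKO15} proved that this operation is a bijection, with
inverse $M\mapsto M\nab\D L$, where $\D$ is the right dual functor.

For quiver Hecke algebras, the corresponding operations with the
one-dimensional modules $L(i)$ produce the crystal $B(\infty)$, by the work
of Lauda and Vazirani \cite{LV11}. A \emph{strong duality datum}
$\dd=\{\Rt_i\}_{i\in J}$ transports this structure to a subcategory $\CD$ of
$\CO$, through the Schur--Weyl duality functor (\cite{KKK18,KKOP24}). Thus
each category $\D^k\CD$ $(k\in\Z)$ carries a copy
$\{\cL_k(b)\}_{b\in B(\infty)}$ of $B(\infty)$.

Kashiwara and Park \cite{KP22} determined how these copies fit together.
They defined operators $\tF_{i,k}$ and $\tE_{i,k}$ on the restricted product
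$\hB(\infty)$ of $\Z$ copies of $B(\infty)$, called the \emph{extended
crystal}. Their main theorem \cite[Theorem 5.9]{KP22} says that, when $\dd$
is \emph{complete}, the map
\[
\Phi_\dd\colon (b_k)_{k\in\Z}\longmapsto
\hd\bigl(\cdots\otimes\cL_1(b_1)\otimes\cL_0(b_0)\otimes
\cL_{-1}(b_{-1})\otimes\cdots\bigr)
\]
is a bijection onto the set of simple modules of $\CO$, and that it turns
$\tF_{i,k}$ into $M\mapsto\D^k\Rt_i\nab M$ and $\tE_{i,k}$ into
$M\mapsto M\nab\D^{k+1}\Rt_i$. The theorem has since been applied in
\cite{Park,LP,Heo}, and we know of no proof other than the original one.
That proof has two parts.

\smallskip\noindent
\textbf{(I)} The simplicity of the heads and the bijectivity of $\Phi_\dd$
are derived from the PBW theory of \cite[Sections 5 and 6]{KKOP24}. To split
powers of $\Rt_i$ off two adjacent factors, one forms normal sequences of
affine cuspidal modules for two different reduced expressions of the longest
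element (\cite[Proposition 5.5, Lemmas 5.6 and 5.7]{KP22}).

\smallskip\noindent
\textbf{(II)} The module $L\nab((\D L)^{\otimes a}\nab L^{\otimes b})$ is
computed for a root module $L$, and the computation is carried inside a
longer head by exchange lemmas (\cite[Lemmas 5.1--5.4]{KP22}).

\medskip
This paper gives a proof which needs neither part. It has three steps.
\bni
\item The simplicity of the heads follows by induction on the height, by
removing one $i$-string at a time (Proposition~\ref{prop:heads}).
\item The crystal operators are identified by splitting only \emph{one}
factor, so that no rank one computation arises (Proposition~\ref{prop:key}).
\item The injectivity of $\Phi_\dd$ is a consequence of (ii)
(Theorem~\ref{thm:main}).
\ee

We describe step (ii) more closely. Put $L=\D^k\Rt_i$ and $m=\ep_i(b_k)$,
and let $X=\cL_{k+1}(b_{k+1})$. The module $\Phi_\dd(\bb)$ is the head of a
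product $K\otimes X\otimes L^{\otimes m}\otimes N$ in which $K$ commutes
with $L$. The inequality $\ep_i^*(b_{k+1})\le\ep_i(b_k)$ in the definition
of $\tF_{i,k}$ reads $\de(L,X)\le m$. It forces $Z=X\nab L^{\otimes m}$ to
commute with $L$ as well. Therefore
\[
K\otimes X\otimes L^{\otimes(m+1)}\otimes N\epi
K\otimes Z\otimes L\otimes N\simeq L\otimes K\otimes Z\otimes N
\epi L\nab\Phi_\dd(\bb),
\]
and the head of the first module is $\Phi_\dd(\tF_{i,k}\bb)$. The other
branch of $\tF_{i,k}$ is the inverse of the mirror image of this one.

Our inputs are the basic properties of R-matrices (\S\,\ref{sec:R}) and the
description of the single category $\CD$ (Theorem~\ref{thm:functor}). Both
predate \cite{KP22} and are used there too. No result of \cite{KP22} is
assumed, but the idea of splitting off a power of $\Rt_i$ and moving
$\Rt_i$ past the distant factors is taken from that paper. The two lemmas
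of \S\,\ref{sec:real} are also not ours. Lemma~\ref{lem:drop} follows from
\cite[Proposition 2.17]{KKOP24}. Lemma~\ref{lem:head} is a variant of
\cite[Proposition 3.2.15]{KKKO18} and \cite[Proposition 4.5]{KKOP20}, and its
proof follows the method of \cite{KKKO15}. We prove both, so that the whole
argument can be checked here.

\smallskip
Section~\ref{sec:prelim} fixes notation for crystals and R-matrices.
Sections~\ref{sec:dd} and \ref{sec:ext} recall duality data and extended
crystals, respectively. The proof occupies Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}\
\bni
\item The head and the socle of a module $M$ are written $\hd(M)$ and
$\soc(M)$, and $M\nab N:=\hd(M\otimes N)$.
\item A non-zero quotient of a module with a simple head has the same head.
We use this without comment.
\item The symbol $\delta(P)$ equals $1$ if the statement $P$ holds, and $0$
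otherwise.
\ee
\end{convention}

\subsection{Crystals}\

Let $\cm=(c_{i,j})_{i,j\in J}$ be a simply-laced Cartan matrix of finite
type, with Lie algebra $\g_\cm$. Let $B(\infty)$ be the crystal of
$U_q^-(\g_\cm)$, with highest element $\hv$ and involution $*$
(\cite{K91,K93}). Conjugating $\te_i,\tf_i$ by $*$ gives $\te_i^*,\tf_i^*$,
and $\ep_i^*(b):=\ep_i(*b)$. We write $\Ht(b)$ for the height of
$-\mathrm{wt}(b)$. Recall that $\tf_ib\ne0$ for all $b$, that
$\ep_i(b)=\max\{n\ge0\mid\te_i^{\,n}b\ne0\}$, and that each $b\ne\hv$ has
$\ep_i(b)>0$ for some $i$. The same holds with stars.

\subsection{Quantum affine algebras}\

The base field $\ko$ is an algebraic closure of $\mathbb{C}(q)$. The category
$\Cg$ is abelian, its tensor product is exact, and its unit is the trivial
module $\one$. The right dual $\D M$ of $M$ comes with morphisms
\[
\ev\colon M\otimes\D M\to\one,\qquad \coev\colon\one\to\D M\otimes M.
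\]
The functor $\D$ is an anti-equivalence which reverses tensor products, and
$\D^{-1}$ is the left dual. The full subcategory $\CO$ (see \cite{HL10,KKOP24})
is stable under subquotients, extensions, tensor products and $\D^{\pm1}$.
Let $\sB(\g)$ be the set of isomorphism classes of its simple modules. A
simple module $L$ is \emph{real} if $L\otimes L$ is simple.

\subsection{R-matrices and the invariant $\de$}\label{sec:R}\

We refer to \cite[Section 2]{KKKO15} and \cite[Section 3]{KKOP20}. Let
$N_z=\ko[z^{\pm1}]\otimes N$ be the affinization of $N$. For simple $M$ and
$N$ there are \emph{renormalized R-matrices}
\[
M\otimes N_z\longrightarrow N_z\otimes M,\qquad
N_z\otimes M\longrightarrow M\otimes N_z.
\]
They are scalar multiples of the universal R-matrices, and they vanish at no
point $z\in\ko^\times$. Their values at $z=1$ are denoted by $\rr_{M,N}$ and
$\rr_{N,M}$. Their composition is a non-zero scalar in $\ko[z^{\pm1}]$, whose
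order of vanishing at $z=1$ is the invariant $\de(M,N)$
(\cite[Proposition 3.16]{KKOP20}).

The universal R-matrices are functorial and compatible with tensor products.
This has the following standard consequence.
\begin{equation}\label{eq:nat}
\parbox{0.86\textwidth}{Let $M=M_1\otimes\cdots\otimes M_r$, where the $M_s$
and $N$ are simple. The compositions of renormalized R-matrices
$M\otimes N_z\rightleftarrows N_z\otimes M$ restrict to maps
$U\otimes N_z\rightleftarrows N_z\otimes U$ for every submodule $U\subset M$.
On a simple subquotient $S$ of $M$, they induce $\ko[z^{\pm1}]$-multiples of
the renormalized R-matrices of $S$ and $N$.}
\end{equation}

\begin{theorem}[{\cite[Section 3.2]{KKKO15}, \cite[Lemma 3.7, Corollary 3.17,
Proposition 4.2]{KKOP20}}]\label{thm:basic}
Let $L$, $M$, $N$ be simple modules, with $L$ real.
\bni
\item The modules $L^{\otimes m}$ $(m\ge0)$ and $\D^kL$ $(k\in\Z)$ are real
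simple.
\item\label{it:head} The module $L\otimes M$ has a simple head, $M\otimes L$
has a simple socle, and both coincide with the image of $\rr_{L,M}$. The same
holds with $L$ and $M$ interchanged.
\item\label{it:inv} We have $(L\nab M)\nab\D L\simeq M\simeq L\nab(M\nab\D L)$.
\item\label{it:comm} We have $\de(L,M)=0$ if and only if $L\otimes M$ is
simple. In that case $\rr_{L,M}$ and $\rr_{M,L}$ are isomorphisms.
\item\label{it:sub} We have $\de(M,N)=\de(N,M)=\de(\D M,\D N)$. If $S$ is a
simple subquotient of a tensor product $M_1\otimes\cdots\otimes M_r$ of simple
modules, then $\de(N,S)\le\sum_s\de(N,M_s)$.
\ee
\end{theorem}

If $M$ and $N$ are simple and one of them is real, then \ref{it:head} gives
\begin{equation}\label{eq:dual}
\D^{\pm1}(M\nab N)\simeq\soc(\D^{\pm1}N\otimes\D^{\pm1}M)
\simeq\D^{\pm1}M\nab\D^{\pm1}N.
\end{equation}

\section{Duality data for $\CO$}\label{sec:dd}

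A family $\dd=\{\Rt_i\}_{i\in J}$ of real simple modules in $\CO$ is a
\emph{strong duality datum} associated with $\cm$ if, for all $k\in\Z$ and
$i\ne j$,
\[
\de(\Rt_i,\D^k\Rt_i)=\delta(k=\pm1),\qquad
\de(\Rt_i,\D^k\Rt_j)=-\delta(k=0)\,c_{i,j}.
\]
We fix such a family for the rest of the paper.

Let $R_\cm$ be the symmetric quiver Hecke algebra of $\cm$, with convolution
product $\circ$ and one-dimensional modules $L(i)$. By \cite{LV11}, its simple
graded modules, up to grading shift, can be labeled as $L(b)$
$(b\in B(\infty))$ so that $L(\hv)$ is the unit object and
\[
L(\tf_ib)\simeq\hd\bigl(L(i)\circ L(b)\bigr),\qquad
L(\tf_i^*b)\simeq\hd\bigl(L(b)\circ L(i)\bigr).
\]
Let $\FD\colon R_\cm\text{-gmod}\to\CO$ be the duality functor of
\cite{KKK18}. It is monoidal and sends $L(i)$ to $\Rt_i$.

\begin{theorem}[{\cite[Section 4.4]{KKOP24}, in particular Theorem 4.10 and
Corollary 4.13}]\label{thm:functor}
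The functor $\FD$ is exact. For $b\in B(\infty)$, the module $M=\FD(L(b))$ is
simple, and for $i\in J$ it satisfies
\[
\de(\D\Rt_i,M)=\ep_i(b),\qquad \de(\D^{-1}\Rt_i,M)=\ep_i^*(b),\qquad
\de(\D^k\Rt_i,M)=0\ \ (|k|\ge2).
\]
\end{theorem}

For $k\in\Z$, put
\[
\Rt_{i,k}:=\D^k\Rt_i,\qquad \cL_k(b):=\D^k\FD(L(b)).
\]
Thus $\cL_k(\hv)\simeq\one$ and $\cL_k(\tf_i\hv)\simeq\Rt_{i,k}$. By exactness,
$\cL_0(\tf_i^{\,m}b)$ is a simple quotient of
$\Rt_i^{\otimes m}\otimes\cL_0(b)$, and similarly with stars. Hence
Theorem~\ref{thm:basic} and \eqref{eq:dual} give, for $m\ge0$,
\begin{equation}\label{eq:string}
\cL_k(\tf_i^{\,m}b)\simeq\Rt_{i,k}^{\otimes m}\nab\cL_k(b),\qquad
\cL_k(\tf_i^{*m}b)\simeq\cL_k(b)\nab\Rt_{i,k}^{\otimes m}.
\end{equation}
Since $\de$ is invariant under $\D$, we also have
\begin{equation}\label{eq:de}
\de\bigl(\Rt_{i,l},\cL_k(b)\bigr)=
\begin{cases}
\ep_i(b)&\text{if } l=k+1,\\
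\ep_i^*(b)&\text{if } l=k-1,\\
0&\text{if } |l-k|\ge2.
\end{cases}
\end{equation}

Let $\CD$ be the full subcategory generated by the modules $\cL_0(b)$ under
subquotients, extensions and tensor products. As $\FD$ is exact, monoidal and
preserves simplicity, the composition factors of $\cL_0(b)\otimes\cL_0(b')$
are again of the form $\cL_0(b'')$. So the simple modules of $\CD$ are exactly
the $\cL_0(b)$.

\begin{definition}[\cite{KKOP24}]\label{def:complete}
The datum $\dd$ is \emph{complete} if every simple module of $\CO$ is the head
of a product $\cdots\otimes\D M_1\otimes M_0\otimes\D^{-1}M_{-1}\otimes\cdots$,
where the $M_k$ are simple modules of $\CD$ and almost all of them are trivial.
\end{definition}

For complete $\dd$, the Lie algebra $\g_\cm$ depends only on $\g$
(\cite[Proposition 6.2]{KKOP24}), and it is denoted by $\gf$. This fact serves
only to name the crystal in the main theorem.

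\section{Extended crystals}\label{sec:ext}

The definitions in this section are those of \cite[Section 4]{KP22}. The
\emph{extended crystal} $\hB(\infty)=\hB_{\g_\cm}(\infty)$ is the set of
sequences $\bb=(b_k)_{k\in\Z}$ in $B(\infty)$ with $b_k=\hv$ for almost all
$k$. Put $\one:=(\hv)_{k\in\Z}$ and $\Ht(\bb):=\sum_k\Ht(b_k)$. For
$(i,k)\in J\times\Z$, put
\[
\hep_{i,k}(\bb):=\ep_i(b_k)-\ep_i^*(b_{k+1}).
\]
The operators $\tF_{i,k}$ and $\tE_{i,k}$ change one entry of $\bb$:
\begin{align*}
\tF_{i,k}&\colon\
\begin{cases}
b_k\mapsto\tf_ib_k&\text{if }\hep_{i,k}(\bb)\ge0,\\
b_{k+1}\mapsto\te_i^*b_{k+1}&\text{if }\hep_{i,k}(\bb)<0,
\end{cases}\\
\tE_{i,k}&\colon\
\begin{cases}
b_k\mapsto\te_ib_k&\text{if }\hep_{i,k}(\bb)>0,\\
b_{k+1}\mapsto\tf_i^*b_{k+1}&\text{if }\hep_{i,k}(\bb)\le0.
\end{cases}
\end{align*}
The arrows $\bb\to\tF_{i,k}\bb$ make $\hB(\infty)$ a $(J\times\Z)$-colored
graph. With $\star\bb:=(*b_{-k})_{k\in\Z}$, the starred operators are
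$\tF^*_{i,k}:=\star\,\tF_{i,-k}\,\star$ and
$\tE^*_{i,k}:=\star\,\tE_{i,-k}\,\star$.

\begin{lemma}\label{lem:ext}\
\bni
\item The operators $\tF_{i,k}$ and $\tE_{i,k}$ are mutually inverse, and
$\tF_{i,k}$ raises $\hep_{i,k}$ by $1$.
\item We have $\tF^*_{i,k}=\tE_{i,k-1}$ and $\tE^*_{i,k}=\tF_{i,k-1}$.
\item Let $\bb\ne\one$, let $l$ be maximal with $b_l\ne\hv$, and choose $i$
with $\ep_i(b_l)>0$. Then $\tE_{i,l}$ replaces $b_l$ by $\te_ib_l$, so it
lowers the height. In particular, $\hB(\infty)$ is connected.
\ee
\end{lemma}

\begin{proof}
(i) Both branches of $\tF_{i,k}$ raise $\hep_{i,k}$ by $1$, and both branches
of $\tE_{i,k}$ lower it by $1$. So the two first branches undo each other, and
so do the two second branches.

\noindent
(ii) We have $\hep_{i,-k}(\star\bb)=-\hep_{i,k-1}(\bb)$. Thus $\tF^*_{i,k}$
applies $\tf_i^*$ to $b_k$ if $\hep_{i,k-1}(\bb)\le0$, and $\te_i$ to
$b_{k-1}$ otherwise. This is $\tE_{i,k-1}$. Taking inverses gives the second
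formula.

\noindent
(iii) holds because $\hep_{i,l}(\bb)=\ep_i(b_l)>0$.
\end{proof}

\section{Categorical crystals}\label{sec:main}

\subsection{Real simple modules}\label{sec:real}\

The two lemmas of this subsection do not involve the duality datum.

\begin{lemma}\label{lem:drop}
Let $L$ and $X$ be simple modules, with $L$ real. If $m\ge\de(L,X)$, then
\[
\de(L,X\nab L^{\otimes m})=\de(L,L^{\otimes m}\nab X)=0.
\]
\end{lemma}

\begin{proof}
Put $d=\de(L,X)$, and let $p\colon X\otimes L\epi S:=X\nab L$. Since
$X\nab L^{\otimes(m+1)}\simeq(X\nab L^{\otimes m})\nab L$, the first vanishing
follows by iterating the inequality $\de(L,S)\le\max(d-1,0)$, which we now
prove.

Let $\phi\colon X\otimes L\otimes L_z\to L_z\otimes X\otimes L$ be the
composition of renormalized R-matrices, and let $\psi$ be the one in the
opposite direction. The scalar $\psi\phi$ vanishes at $z=1$ to order
$d+\de(L,L)=d$. By \eqref{eq:nat}, $\phi$ and $\psi$ induce
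$\ko[z^{\pm1}]$-multiples $\bar\phi$ and $\bar\psi$ of the renormalized
R-matrices of $S$ and $L$. Hence $\de(L,S)\le d$, and the inequality is strict
if $\bar\psi|_{z=1}=0$.

Suppose $d>0$. Then $\rr_{X,L}\,\rr_{L,X}=0$. As $p$ and $\rr_{X,L}$ have the
same kernel, we get $p\,\rr_{L,X}=0$. Since $\rr_{L,L}$ is a scalar,
$\psi|_{z=1}$ is a multiple of $\rr_{L,X}\otimes L$. So it is killed by
$p\otimes L$, that is, $\bar\psi|_{z=1}=0$.

For the second vanishing, reverse the order of all tensor products.
\end{proof}

\begin{lemma}\label{lem:head}
Let $L$ be a real simple module and $m\ge0$. Let
$B=B_1\otimes\cdots\otimes B_r$ be a tensor product of simple modules, and
assume that $B$ has a simple head.
\bni
\item If $\de(\D L,B_s)=0$ for all $s$, then $L^{\otimes m}\otimes B$ has a
simple head.
\item If $\de(\D^{-1}L,B_s)=0$ for all $s$, then $B\otimes L^{\otimes m}$ has
a simple head.
\ee
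\end{lemma}

\begin{proof}
(i) The module $A=L^{\otimes m}$ is real simple, and $\de(\D A,B_s)=0$ by
Theorem~\ref{thm:basic}\,\ref{it:sub}. So the maps $\rr_{B_s,\D A}$ compose to
an isomorphism $B\otimes\D A\to\D A\otimes B$, and we obtain a surjection
\[
\tau\colon A\otimes B\otimes\D A\xrightarrow{\ \sim\ }
A\otimes\D A\otimes B\xrightarrow{\ \ev\otimes B\ }B.
\]
By Theorem~\ref{thm:basic}\,\ref{it:head}, $\rr_{A,\D A}$ is a non-zero
multiple of $\coev\circ\ev$. Hence, up to a non-zero scalar, the composition of
R-matrices $A\otimes B\otimes\D A\to\D A\otimes A\otimes B$ is
$(\coev\otimes B)\circ\tau$.

Let $U\subset A\otimes B$ be a submodule and put $U'=\tau(U\otimes\D A)$.
Specializing \eqref{eq:nat} at $z=1$, we find
$\coev(1)\otimes U'\subset\D A\otimes U$. Since
$\coev(1)=\sum_ta_t^*\otimes a_t$ for bases $\{a_t^*\}$ of $\D A$ and
$\{a_t\}$ of $A$, this means $A\otimes U'\subset U$. Consequently, if $U$ is
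proper, then $U'$ is proper and lies in the unique maximal submodule $B_0$ of
$B$. The sum $U_0$ of all proper submodules of $A\otimes B$ therefore satisfies
$\tau(U_0\otimes\D A)\subset B_0$. As $\tau$ is surjective, $U_0$ is proper.

\noindent
(ii) Apply the same argument to the surjection
$\D^{-1}A\otimes B\otimes A\simeq B\otimes\D^{-1}A\otimes A\to B$.
\end{proof}

\subsection{The crystal isomorphism}\

For $\bb\in\hB(\infty)$, put
\[
P(\bb):=\cdots\otimes\cL_1(b_1)\otimes\cL_0(b_0)\otimes\cL_{-1}(b_{-1})
\otimes\cdots,\qquad \Phi_\dd(\bb):=\hd P(\bb).
\]
Let $P_{i,k}(\bb)$ and $P^*_{i,k}(\bb)$ be the modules obtained from $P(\bb)$
by replacing the factor $\cL_k(b_k)$ with
\[
\Rt_{i,k}^{\otimes m}\otimes\cL_k(\te_i^{\,m}b_k)\quad\text{and}\quad
\cL_k(\te_i^{*n}b_k)\otimes\Rt_{i,k}^{\otimes n},
\]
respectively, where $m=\ep_i(b_k)$ and $n=\ep_i^*(b_k)$. By
\eqref{eq:string}, both surject onto $P(\bb)$.

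\begin{prop}\label{prop:heads}
The module $\Phi_\dd(\bb)$ is simple. It is also the head of $P_{i,k}(\bb)$
and of $P^*_{i,k}(\bb)$ for every $(i,k)$.
\end{prop}

\begin{proof}
Fix $l\in\Z$. Let $B$ be a tensor product of modules of the form $\cL_t(c)$
with $t<l$, and assume that $B$ has a simple head. We claim that, for
$b\in B(\infty)$, $j\in J$ and $m=\ep_j(b)$, the modules
\[
\Rt_{j,l}^{\otimes m}\otimes\cL_l(\te_j^{\,m}b)\otimes B
\quad\text{and}\quad\cL_l(b)\otimes B
\]
have simple heads. We use induction on $\Ht(b)$, the case $b=\hv$ being
trivial. If $m>0$, then $\cL_l(\te_j^{\,m}b)\otimes B$ has a simple head by
induction. By \eqref{eq:de}, each of its factors has $\de=0$ with
$\D\Rt_{j,l}=\Rt_{j,l+1}$. So Lemma~\ref{lem:head}\,(i) applies to the first
module, and the second module is a quotient of the first. Some $j$ has $m>0$,
and for $m=0$ the two modules coincide. This proves the claim.

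Starting from $B=\one$ and adding factors from right to left, we see that
$P(\bb)$ and $P_{i,k}(\bb)$ have simple heads. For $P^*_{i,k}(\bb)$, add the
factors from left to right, using $\ep_j^*$, $\te_j^*$ and
Lemma~\ref{lem:head}\,(ii).
\end{proof}

For $M\in\sB(\g)$ and $(i,k)\in J\times\Z$, the categorical crystal operators
are
\begin{align*}
\ttF_{i,k}M&:=\Rt_{i,k}\nab M,&\ttE_{i,k}M&:=M\nab\Rt_{i,k+1},\\
\ttF^*_{i,k}M&:=M\nab\Rt_{i,k},&\ttE^*_{i,k}M&:=\Rt_{i,k-1}\nab M.
\end{align*}
By Theorem~\ref{thm:basic}\,\ref{it:inv}, $\ttF_{i,k}$ and $\ttE_{i,k}$ are
mutually inverse. We write $\sB_\dd(\g)$ for the colored graph with vertex set
$\sB(\g)$ and arrows $M\to\ttF_{i,k}M$.

\begin{prop}\label{prop:key}
Let $\bb\in\hB(\infty)$ and $(i,k)\in J\times\Z$.
\bni
\item If $\hep_{i,k}(\bb)\ge0$, then
$\Phi_\dd(\tF_{i,k}\bb)=\ttF_{i,k}\Phi_\dd(\bb)$.
\item If $\hep_{i,k}(\bb)\le0$, then
$\Phi_\dd(\tE_{i,k}\bb)=\ttE_{i,k}\Phi_\dd(\bb)$.
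\ee
\end{prop}

\begin{proof}
(i) Put $L=\Rt_{i,k}$, $m=\ep_i(b_k)$, $X=\cL_{k+1}(b_{k+1})$, and
\begin{align*}
K&=\cdots\otimes\cL_{k+3}(b_{k+3})\otimes\cL_{k+2}(b_{k+2}),\\
N&=\cL_k(\te_i^{\,m}b_k)\otimes\cL_{k-1}(b_{k-1})\otimes\cdots.
\end{align*}
Since $\tF_{i,k}$ replaces $b_k$ by $\tf_ib_k$, we have
\[
P_{i,k}(\bb)=K\otimes X\otimes L^{\otimes m}\otimes N,\qquad
P_{i,k}(\tF_{i,k}\bb)=K\otimes X\otimes L^{\otimes(m+1)}\otimes N.
\]
Let $Z=X\nab L^{\otimes m}$. The quotient $K\otimes Z\otimes N$ of
$P_{i,k}(\bb)$ has head $\Phi_\dd(\bb)$ by Proposition~\ref{prop:heads}. By
\eqref{eq:de} and the hypothesis, $\de(L,X)=\ep_i^*(b_{k+1})\le m$. Hence
$\de(L,Z)=0$ by Lemma~\ref{lem:drop}. By \eqref{eq:de} again, $L$ has $\de=0$
with every factor of $K$. So $L$ moves past $K\otimes Z$ by
Theorem~\ref{thm:basic}\,\ref{it:comm}, and we obtain
\[
P_{i,k}(\tF_{i,k}\bb)\epi K\otimes Z\otimes L\otimes N
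\simeq L\otimes K\otimes Z\otimes N\epi L\nab\Phi_\dd(\bb).
\]
The first module has the simple head $\Phi_\dd(\tF_{i,k}\bb)$ by
Proposition~\ref{prop:heads}, which proves (i).

\smallskip\noindent
(ii) This time put $L=\Rt_{i,k+1}$, $n=\ep_i^*(b_{k+1})$, $X=\cL_k(b_k)$, and
\begin{align*}
K&=\cdots\otimes\cL_{k+2}(b_{k+2})\otimes\cL_{k+1}(\te_i^{*n}b_{k+1}),\\
N&=\cL_{k-1}(b_{k-1})\otimes\cL_{k-2}(b_{k-2})\otimes\cdots.
\end{align*}
Let $Z=L^{\otimes n}\nab X$. The quotient $K\otimes Z\otimes N$ of
$P^*_{i,k+1}(\bb)$ has head $\Phi_\dd(\bb)$. As $\de(L,X)=\ep_i(b_k)\le n$,
the module $L$ moves past $Z\otimes N$. Since $\tE_{i,k}$ replaces $b_{k+1}$
by $\tf_i^*b_{k+1}$, we obtain
\[
P^*_{i,k+1}(\tE_{i,k}\bb)\epi K\otimes L\otimes Z\otimes N
\simeq K\otimes Z\otimes N\otimes L\epi\Phi_\dd(\bb)\nab L,
\]
and we conclude in the same way.
\end{proof}

We can now prove the theorem of Kashiwara and Park. Completeness is needed
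only for surjectivity.

\begin{theorem}\label{thm:main}
Let $U_q'(\g)$ be a quantum affine algebra of arbitrary type, and let $\dd$ be
a strong duality datum in $\CO$.
\bni
\item For all $(i,k)\in J\times\Z$ and $\bb\in\hB(\infty)$, we have
\begin{align*}
\Phi_\dd(\tF_{i,k}\bb)&=\ttF_{i,k}\Phi_\dd(\bb),&
\Phi_\dd(\tE_{i,k}\bb)&=\ttE_{i,k}\Phi_\dd(\bb),\\
\Phi_\dd(\tF^*_{i,k}\bb)&=\ttF^*_{i,k}\Phi_\dd(\bb),&
\Phi_\dd(\tE^*_{i,k}\bb)&=\ttE^*_{i,k}\Phi_\dd(\bb).
\end{align*}
\item The map $\Phi_\dd\colon\hB(\infty)\to\sB(\g)$ is injective.
\item If $\dd$ is complete, then $\Phi_\dd$ is an isomorphism of colored graphs
$\hB_{\gf}(\infty)\simeq\sB_\dd(\g)$, which sends $\one$ to the trivial module.
\ee
\end{theorem}

\begin{proof}
(i) For $\hep_{i,k}(\bb)\ge0$, the first formula is
Proposition~\ref{prop:key}\,(i). Otherwise, $\bc=\tF_{i,k}\bb$ satisfies
$\hep_{i,k}(\bc)\le0$ and $\tE_{i,k}\bc=\bb$. Then
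Proposition~\ref{prop:key}\,(ii) gives
$\Phi_\dd(\bb)=\ttE_{i,k}\Phi_\dd(\bc)$, and we apply $\ttF_{i,k}$ to both
sides. The second formula follows by taking inverses. The last two follow from
Lemma~\ref{lem:ext}\,(ii), because $\ttF^*_{i,k}=\ttE_{i,k-1}$ and
$\ttE^*_{i,k}=\ttF_{i,k-1}$ by definition.

\smallskip\noindent
(ii) Suppose $\Phi_\dd(\bb)=\Phi_\dd(\bc)$. By Lemma~\ref{lem:ext}\,(iii), some
product of the bijections $\tE_{i,k}$ sends $\bc$ to $\one$. Applying it to
both elements and using (i), we may assume $\bc=\one$, so that
$\Phi_\dd(\bb)\simeq\one$. If $\bb\ne\one$, choose $(i,l)$ as in
Lemma~\ref{lem:ext}\,(iii). The entries of $\bb'=\tE_{i,l}\bb$ above $l$ are
trivial, and $\Phi_\dd(\bb')\simeq\one\nab\Rt_{i,l+1}\simeq\Rt_{i,l+1}$ by (i).
Theorem~\ref{thm:basic}\,\ref{it:sub} and \eqref{eq:de} now give the
contradiction
\[
1=\de(\Rt_{i,l+2},\Rt_{i,l+1})\le
\sum_{k\le l}\de\bigl(\Rt_{i,l+2},\cL_k(b'_k)\bigr)=0.
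\]

\noindent
(iii) The simple modules of $\CD$ are the $\cL_0(b)$, so
Definition~\ref{def:complete} says exactly that $\Phi_\dd$ is surjective. The
assertion follows from (i) and (ii).
\end{proof}

\begin{corollary}\
\bni
\item For complete $\dd$, the colored graph $\sB_\dd(\g)$ is determined by
$\gf$.
\item A strong duality datum $\dd$ is complete if and only if $\sB_\dd(\g)$ is
connected.
\item We have $\Phi_\dd(\mathrm{D}\bb)=\D\,\Phi_\dd(\bb)$, where
$\mathrm{D}\bb:=(b_{k-1})_{k\in\Z}$.
\ee
\end{corollary}

\begin{proof}
Part (i) is immediate. By Theorem~\ref{thm:main}\,(i) and
Lemma~\ref{lem:ext}\,(iii), the image of $\Phi_\dd$ is the connected component
of $\one$, which gives (ii). Finally,
$\mathrm{D}\tF_{i,k}=\tF_{i,k+1}\mathrm{D}$ by definition, and
$\D\ttF_{i,k}=\ttF_{i,k+1}\D$ by \eqref{eq:dual}. So the formula in (iii)
propagates from $\bb=\one$ to the whole connected graph $\hB(\infty)$.
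\end{proof}

\end{document}
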